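# The phase transition of the cooperative branching-coalescent in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cooperative branching-coalescent of Sturm and Swart on $\mathbb Z^d$, with added stirring. Only neighboring particles can reproduce, and particles disappear only by merging. We show that if the dimension and the stirring rate are large but fixed, then survival and nontriviality of the upper invariant law set in at the same branching rate. This is the rate at which an isolated pair leaves behind exactly two particles on average. The critical process dies out, and the density decays like $1/t$ in the entire subcritical regime. The transition is continuous: the equilibrium density vanishes at least linearly at the critical point, and the survival probability vanishes faster than any power.

## 1. Introduction and main results

### 1.1. Definition of the model

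We write $i\sim j$ for nearest neighbors in $\mathbb Z^d$ and identify a configuration with its set of occupied sites. Fix $0<\alpha\le1$ and a *cooperative branching rate* $\lambda\ge0$. The following maps are applied at the times of independent Poisson processes.

- *Stirring.* For each edge, at rate $(1-\alpha)/(2d)$, the contents of its endpoints are exchanged.
- *Coalescing jumps.* For each $(i,j)$ with $i\sim j$, at rate $\alpha/(2d)$, a particle at $i$ moves to $j$ and merges with any particle there.
- *Cooperative branching.* For each $(i,j,k)$ with $i\sim j\sim k\ne i$, at rate $\alpha\lambda/(2d(2d-1))$, the site $k$ becomes occupied if $i$ and $j$ are. We speak of a *birth* if $k$ was empty.

Let $\eta^{A,s}_t$ be the state at time $t$ of the process started from $A$ at time $s$. We put $\eta^A_t=\eta^{A,0}_t$ and write $(\mathcal F_t)$ for the filtration of the Poisson events. For $d=1$ and $\alpha=1$ this is the process introduced by Sturm and Swart [SS15]. Up to a change of time unit, lowering $\alpha$ amounts to adding stirring to their rules.

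### 1.2. Basic facts

All three maps are monotone, so the process is monotone in $A$ and in $\lambda$. In particular, $\theta_t=\mathbb P[0\in\eta^{\mathbb Z^d}_t]$ decreases to the density $\theta(\lambda)$ of the upper invariant law $\bar\nu$. If $\theta(\lambda)>0$, then $\bar\nu(\{\varnothing\})=0$, and $\bar\nu$ is called *nontrivial*.

A *pair* is a connected set of two sites, and a *triple* is a connected set of three sites. Let $\zeta_t=\eta^{\{0,e_1\}}_t$ be the process started from one pair, and set
$$\psi_t=\mathbb P[\zeta_r\text{ contains a pair for some }r\ge t],\qquad \psi(\lambda)=\lim_{t\to\infty}\psi_t,\qquad m(\lambda)=\mathbb E\Big[\limsup_{t\to\infty}|\zeta_t|\Big].$$
As proposed in [SS15] for transient dimensions, we say that the process *survives* if $\psi(\lambda)>0$. Otherwise it *dies out*.

Let $P(A)$ and $T(A)$ be the numbers of pairs and triples in $A$. For finite initial states, $|\eta_t|-\int_0^tD(\eta_r)\,dr$ is a martingale, where
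$$D(A)=\frac{\alpha(\lambda-1)}{d}P(A)-\mu T(A),\qquad \mu=\frac{\alpha\lambda}{d(2d-1)}.\tag{1}$$
This is the analogue of formula (13) in [SS15].

### 1.3. Main results

There exist $d_0$ and, for each $d\ge d_0$, a number $\alpha_0(d)>0$ such that the following theorems hold for $d\ge d_0$ and $0<\alpha\le\alpha_0(d)$. Their constants depend on $d$ and $\alpha$.

**Theorem 1 (Phase transition).** *There exists $1<\lambda_{\rm c}<2$ with the following properties.*

(a) *For $\lambda\le\lambda_{\rm c}$, the process dies out and $\bar\nu=\delta_\varnothing$.*

(b) *For $\lambda>\lambda_{\rm c}$, the process survives and $\bar\nu$ is nontrivial.*

(c) *One has $m(\lambda)<2$ for $\lambda<\lambda_{\rm c}$, $m(\lambda_{\rm c})=2$, and $m(\lambda)=\infty$ for $\lambda>\lambda_{\rm c}$.*

**Theorem 2 (Decay rates).** *Let $t\ge1$.*

(a) *For $\lambda<\lambda_{\rm c}$, one has $ct^{-1}\le\theta_t\le C(\lambda_{\rm c}-\lambda)^{-1}t^{-1}$.*

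(b) *For $\lambda\le\lambda_{\rm c}$, one has $\theta_t\le Ct^{-1/2}$ and $ct^{1-d/2}\le\psi_t\le Ct^{1-d/2}$.*

**Theorem 3 (Behavior near the critical point).** *For $\lambda>\lambda_{\rm c}$ and every $k\ge1$,*
$$\theta(\lambda)\le C(\lambda-\lambda_{\rm c})\qquad\text{and}\qquad\psi(\lambda)\le C_k(\lambda-\lambda_{\rm c})^k.$$

The proofs are organized as follows. By (1), mass is gained at pairs and lost at triples. At low density most triples consist of two parents and their own child, so the two terms have the same order, and their cancellation must be tracked exactly. We do this by covering all pairs with copies of $\zeta$, called bursts.

Bursts overlap, and a triple lying in two of them is subtracted twice. Our main estimate, Proposition 8, shows for every initial state that this error is outweighed by the triples that belong to no undisturbed burst. The estimate needs tail bounds for $\zeta$. In Section 3 we derive these from the estimate itself, applied on a smaller scale. Section 4 treats the infinite system.

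### 1.4. Discussion and motivation

Sturm and Swart proved that the one-dimensional model has a phase transition, and they found its decay rates for $\lambda<1/2$. They asked for versions in higher dimensions (P1), for equality of the two critical values (P2), for any estimate of a critical exponent (P4), and for the decay rates up to the critical point (P6). Theorems 1–3 answer the high-dimensional forms of these questions for the stirred model. They do not settle (P2), (P4) or (P6) in dimension one. Variants of the model on other graphs are studied in Mach's thesis [Mac17].

The available general theory does not apply. Equality of the critical values and sharpness are known for a wide class of additive systems [CS26], but our process is not additive. For the cooperative contact process on $\mathbb Z^2$, Latz and Swart [LS23] give numerical evidence that the two critical values can differ. Bérard, Dembin and Marêché [BDM25] prove that an ergodic monotone spin system with an absorbing empty state decays exponentially once deaths are added. Here there are no deaths, and the decay is never exponential.

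Rapid stirring is a standard source of a small parameter [Nob92, DN94]. The resulting limit theorems locate critical values as the stirring rate tends to infinity. Our results hold at a fixed rate, and arbitrarily close to $\lambda_{\rm c}$.

Several ingredients have precedents. Collisions between relatives are known to shift the critical value of the stirred contact process [BM14]. The rate $1/t$ for coalescing walks is due to Bramson and Griffeath [BG80], and van den Berg and Kesten [BK00] obtained it by treating dilute collisions as nearly independent. The role of $m(\lambda)-2$ resembles that of the scattering length in the dilute Bose gas [Dys57]. Our survival proof is a block construction in the style of [DN94, Dur95].

The model is a monotone relative of the pair contact process with diffusion. For that process, physicists predict $\theta(\lambda)\asymp\lambda-\lambda_{\rm c}$ and critical decay $t^{-1/2}$ in all dimensions $d>2$ [HH04]. We obtain the upper bounds in both predictions. Theorem 3 also separates our model from the contact process, whose survival probability grows at least linearly above the critical point [BG91].

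### 1.5. Open problems

(Q1) Prove Theorems 1–3 for all $d\ge3$, or without stirring.

We use large $d$ to absorb powers of $t$ lost in counting arguments, and small $\alpha$ to handle bounded scales. The value of $d_0$ that our proof gives is in the thousands.

(Q2) Prove the matching bounds $\theta(\lambda)\ge c(\lambda-\lambda_{\rm c})$ and, at criticality, $\theta_t\ge ct^{-1/2}$.

These seem to require control of the clumping of particles on large scales.

## 2. Bookkeeping of collisions

Until Section 3.3, we assume that $1\le\lambda\le2$, that $d$ is large, and that $\alpha$ is small given $d$. Constants $C,c$ depend only on $d$ and may change from line to line. We put
$$a=0.49d,\qquad a'=0.4d.$$
Distances are in the $\ell^1$ norm. Two sets *touch* if their distance is at most one.

### 2.1. Random walk estimates

We use four standard facts.

(F1) Following the exchanges and jumps from a space-time point gives its *path*, a rate one simple random walk. The path of a particle stays in the process. The transition probabilities satisfy $p_t(x)\le Ct^{-d/2}e^{-c|x|/\sqrt t}$ for $t\ge1/2$.

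(F2) For disjoint $A,A'$, there is a copy $Y$ of $\eta^{A'}$, independent of $\eta^A$, such that $\eta^{A\cup A'}=\eta^A\cup Y$ up to and including the first time that $\eta^A$ and $Y$ touch. Indeed, until then no Poisson event acts on both.

(F3) Two paths are adjacent at some time after $t$ with probability at most $C(1+t)^{1-d/2}$, and the expected time they spend adjacent is at most $C$. To see this, note that until they merge they form a symmetric exclusion process $\xi$. By [Lig85, Proposition VIII.1.7], $\mathbb P[x,y\in\xi_t]\le\mathbb P[x\in\xi_t]\,\mathbb P[y\in\xi_t]$ for $x\ne y$, so (F1) applies.

(F4) For $t\ge1$ and $r\ge Ct$, the Poisson events carry influence from a given site over distance $r$ within time $t$ with probability at most $Ce^{-r}$.

**Lemma 4 (Bringing particles together).** *Let $k\in\{2,3\}$ and $R\ge1$. Let $\mathcal A$ be a family of $k$-subsets of a finite set $A$, each of diameter at most $R$. Put*
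$$g(t)=\sup_v\sum_{x\in A}p_t(v-x),\qquad\Gamma=1+\int_0^{R^2}g(t)\,dt\le2R^2.$$
*Then the expected number of connected $k$-sets that are images under the paths, at time $R^2$, of members of $\mathcal A$ is at least $c\,\Gamma^{-k}R^{-(k-1)d}|\mathcal A|$.*

*Proof.* For $S\in\mathcal A$, let $E_S$ be the event that the paths from $S$ form a connected $k$-set at time $R^2$ and make at most $C(1+t)$ jumps by time $t$, for every $t$. We claim that $\mathbb P[E_S]\ge cR^{-(k-1)d}$.

This is clear for bounded $R$. Otherwise, use the first unit of time to separate the particles by a large constant $K$. By the local central limit theorem, independent walks are then at mutual distances in $[K,2K]$ at time $R^2-1$ with probability at least $c_KR^{-(k-1)d}$. Conditionally on this, they touch with probability $O(K^{2-d})$, and they violate the bound on the jumps with small probability. The last unit of time brings them together.

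Now keep each point of $A$ independently with probability $p=c/\Gamma$. Given the paths from $S$, any other path is an independent walk until it touches them. Since $g$ is nonincreasing, on $E_S$ the expected number of other kept points whose paths touch those from $S$ is at most $Cp\Gamma\le1/2$. If $S$ is kept and no such touch occurs, then no other kept set has the same image. Summing over $S$ proves the lemma. ∎

### 2.2. The isolated pair

Let $B_t$ be the number of births in $\zeta$ up to time $t$. Put $k_0=10^6d^2$, and consider the statement
$$\mathbb P[B_t>k_0+t^{1/200}]\le t^{-10d}.\tag{T$_t$}$$
A power of two $u\ge1/\alpha$ is called *admissible* if (T$_t$) holds for all $1\le t\le4u$. We write
$$\gamma_t=\mathbb E|\zeta_t|-2,\qquad W_t=\int_{t/2}^tT(\zeta_r)\,dr,\qquad\Sigma_t=\sum_{w\in\bar\zeta_t}\big(1+|w|t^{-0.51}\big)^{3d},$$
where $\bar\zeta_t=\bigcup_{r\le t}\zeta_r$. The integral defining $W_1$ is taken over $[0,1]$.

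**Lemma 5 (Late activity).** *Let $u$ be admissible and $1\le t\le u$. Then:*

(a) $\mathbb E\int_{t/2}^{4t}P(\zeta_r)\,dr\le Ct^{-a}$ *and* $\mathbb E[B_u^2]\le C$.

(b) $\mathbb E[W_t\Sigma_t]\le\varepsilon_\alpha t^{-a}$*, where* $\varepsilon_\alpha\to0$ *as* $\alpha\to0$.

(c) $\mathbb E[\,|\zeta_u|;\text{ two paths from }\zeta_u\text{ are ever adjacent}]\le Cu^{-a}$.

*Proof.* Put $n=k_0+(4t)^{1/200}$. Let $G$ be the event that $B_{4t}\le n$ and that, up to time $4t$, every path begun at time zero or at a birth makes at most $8t$ jumps and moves at most $t^{0.505}$. Then $\mathbb P[G^{\rm c}]\le Ct^{-10d}$.

Consider the variables $\int_{t/2}^{4t}P(\zeta_r)\,dr$, $(B_t-B_{t/2})^2$, $W_t\Sigma_t$, and the variable in (c) with $t$ in place of $u$. By (F4), their $L^2$ norms are at most $Ct^{4d}$. Hence $G^{\rm c}$ contributes at most $Ct^{-d}$ to their means.

On $G$ they are at most $Ct^3$. For $t>1$ they vanish unless a pair is present at some time after $t/2$; for (c), switch off the branching at time $t$. The births cut the time before that pair into at most $n+1$ pieces. One piece has length at least $t/(2n+2)$ and ends with a pair. By (F3) and the strong Markov property at the births, this has probability at most $Cn^3(t/n)^{1-d/2}$.

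For large $d$, all four means are therefore at most $Ct^{-0.495d}$. This gives (c), and also (a), using Minkowski's inequality for $B_u$.

Finally, $W_t=0$ unless a birth occurs, and by (F3) this has probability at most $C\alpha$. So $\mathbb E[W_t\Sigma_t]\le C\alpha^{1/2}t^{4d}$ as well. The smaller of the two bounds gives (b). ∎

By (1) and Lemma 5, for admissible $u$,
$$|\gamma_u-\gamma_v|\le C\alpha(1+v)^{-a}\qquad(0\le v\le u).\tag{2}$$
The process with rate $\lambda'\le\lambda$ is obtained by discarding each branching event with probability $1-\lambda'/\lambda$. The two processes agree until a birth is discarded. So if $u$ is admissible at $\lambda$, then
$$0\le\gamma_u(\lambda)-\gamma_u(\lambda')\le(\lambda-\lambda')\,\mathbb E[(2+B_u)B_u]\le C(\lambda-\lambda').\tag{3}$$

### 2.3. Roots and bursts

Fix an admissible $u$, put $L=u^5$, and start $\eta$ from a finite set $A$. Whenever $\eta_\tau$ contains a pair $e$ that lies in no live burst, we call $b=(e,\tau)$ a *root* and start the *burst* $\zeta^b_r=\eta^{e,\tau}_r$. It is *live* for $\tau\le r<\tau+u$. Bursts are subsets of $\eta$ and may overlap. Given $\mathcal F_\tau$, each is a copy of $\zeta$, up to a lattice symmetry.

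A burst is *touched* from the first moment that it touches $\eta\setminus\zeta^b$. A set of three particles is *unrelated* if it is not contained in a live untouched burst. Let $U_r$ be the number of unrelated triples at time $r$. Let $H_r$ be the sum of $T(\zeta^b_r)$ over the live touched bursts.

**Lemma 6 (Covering).** *One has*
$$D(\eta_r)\le\sum_{b\text{ live}}D(\zeta^b_r)+\mu(H_r-U_r).\tag{4}$$
*Moreover, three unrelated particles stay unrelated for as long as their paths are distinct.*

*Proof.* Live untouched bursts are disjoint. Indeed, if a new root touches an existing burst, then that burst is touched. Otherwise the two must touch each other before they can share a particle. Hence $T(\eta_r)=U_r+\sum_bT(\zeta^b_r)-H_r$. Since every pair lies in a live burst and $\lambda\ge1$, (4) follows.

A particle can enter a burst only after being adjacent to it, and a new burst starts with only two particles. This proves the second claim. ∎

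For a time interval $I$, let $I^+$ be its $L$-neighborhood in $[0,\infty)$. We define:

- $\mathsf R(I)$, the number of roots in $I$;
- $\mathsf P(I)=\int_IP(\eta_r)\,dr$ and $\mathsf U(I)=\int_IU_r\,dr$;
- $\mathsf H(I)$, the total contribution to $\int_0^\infty H_r\,dr$ of the bursts rooted in $I$.

The notation "negl." stands for a term bounded by $e^{-\sqrt u}\,\mathbb E\int_{I^+}|\eta_r|\,dr$, where $I$ is the interval under consideration.

Clearly $U_r\le CP(\eta_r)\le C|\eta_r|$. For bounded stopping times $\varrho$ and all $r\ge0$, we have
$$\mathbb E\mathsf P([0,\varrho])\le C\,\mathbb E\mathsf R([0,\varrho]),\qquad\mathbb E\mathsf R([r,r+1])\le C\,\mathbb E\mathsf P([r,r+2]).\tag{5}$$
The first bound follows from Lemma 5(a). For the second, a root is left alone by the Poisson events for one time unit with probability at least $c$. During that time its edge carries no other root.

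For $R\ge1$, define
$$\mathsf Q_R(I)=\int_I\sum_S\big(1+\operatorname{diam}(S)/R\big)^{-3d}\,dr,$$
where $S$ runs over the unrelated three-particle sets at time $r$ of diameter at most $3u^2$. Apply Lemmas 4 and 6 to the sets of diameter at most $2^jR$. Their weighted number is bounded by $CR^{2d+6}2^{-j(d-6)}$ times the conditional mean of $U_{r+4^jR^2}$. Summing over $j$ gives
$$\mathbb E\mathsf Q_R(I)\le CR^{2d+6}\int_{\operatorname{dist}(r,I)\le L/2}\frac{\mathbb EU_r}{(1+\operatorname{dist}(r,I)/R^2)^2}\,dr.\tag{6}$$
In the same way, $\mathbb E\mathsf Q_R([0,\varrho])\le CR^{2d+6}\,\mathbb E\mathsf U([0,\varrho+L])$.

### 2.4. Counting roots

A particle is *isolated* if it belongs to no pair. A *flight* is a maximal time interval during which a particle is isolated. A flight begins at time zero or at a Poisson event next to a pair. So the expected number of flights begun before $\varrho$ is at most $|A|+C\,\mathbb E\mathsf P([0,\varrho])$.

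A root $(e,\tau)$ is *late* if $e\subset\eta^{e',\tau'}_\tau$ for a root $(e',\tau')$ with $u\le\tau-\tau'\le2u$. By Lemma 5(a) and the argument for (5), each root gives rise to at most $Cu^{-a}$ late roots on average.

For a root that is not late, let $f\ge0$ be the length of the longest interval $(\tau-f,\tau)$ during which both of its particles are in flight. We fix $1\le s\le u$ and distinguish two cases.

*Short flights: $f\le s$.* There are at most $d|A|$ such roots with $f=\tau$, and they occur before time $u$. We call them *initial*.

For the others, a Poisson event occurs at time $\sigma=\tau-f$. One particle of the root descends from a pair $\{x,y\}\subset\eta_{\sigma-}$ close to this event. The other descends from some $z\in\eta_{\sigma-}$. If $x,y,z$ lay in a common live burst, then the pair of the root would lie in the continuation of that burst, and the root would be late. So $\{x,y,z\}$ is an unrelated set of three particles.

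By (F1) and (F2), after the event the two particles meet within time $s$ with probability at most
$$C\sum_{s'}(s')^{1-d/2}e^{-c|x-z|/\sqrt{s'}},$$
where $s'$ runs over the powers of two up to $s$. Events near $x$ occur at bounded rate. So the expected number of these roots in $I$ is at most
$$C\sum_{s'}(s')^{1-d/2}\,\mathbb E\mathsf Q_{\sqrt{s'}}(I')+\text{negl.},\tag{7}$$
where $I'$ is $I$ enlarged by $s$.

*Long flights: $f>s$.* At every time $t_0\in[\tau-s,\tau-s/2]$, the two particles are at sites $x,z$, are isolated, and lie in no common live burst. We call two such particles *separate*.

Let $q(v)$ be the probability that independent walks from $x$ and $z$ first become adjacent during $[s/2,s]$, with the first walk at $v$. By (F1),
$$q(v)\le Cs^{1-d}e^{-c(|x-v|+|z-v|)/\sqrt s},\qquad\sum_vq(v)\le Cs^{1-d/2}e^{-c|x-z|/\sqrt s}.\tag{8}$$
Averaging over $t_0$, we find that the expected number of these roots is at most
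$$Cs^{-d/2}\int dt_0\;\mathbb E\sum_{x,z\text{ separate}}e^{-c|x-z|/\sqrt s}.\tag{9}$$

**Lemma 7 (Number of roots).** *Let $C\le s\le u^{d/3}$ and let $\varrho$ be a bounded stopping time. Let $\mathsf R^{>s}$ count the roots in $[0,\varrho]$ that are not late and have $f>s$. Then*
$$\mathbb E\mathsf R([0,\varrho])\le C\Big(|A|+s^2\,\mathbb E\mathsf U([0,\varrho+L])+\mathbb E\mathsf R^{>s}+\text{negl.}\Big).$$

*Proof.* Put $s_0=(Ks)^{2/d}$ for a large constant $K$, so that $s_0\le\min(s,u)$. By (6) and (7), the roots with $f\le s_0$ contribute at most $C|A|+Cs_0^{d/2+4}\,\mathbb E\mathsf U([0,\varrho+L])+\text{negl.}$

For $s_0<f\le s$, use (9) with $s_0$ in place of $s$. We may assume there that the flight of $x$ began less than $s$ before $t_0$. The nearest $z$ contributes at most one to the sum. Every other $z$ forms, with $x$ and the nearest one, an unrelated set of diameter at most $2|x-z|$. So these roots contribute at most
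$$Cs_0^{-d/2}\Big(s\big(|A|+C\,\mathbb E\mathsf P([0,\varrho])\big)+\mathbb E\mathsf Q_{\sqrt{s_0}}([0,\varrho])\Big)+\text{negl.}$$
By (5), the term with $\mathsf P$ can be absorbed into the left-hand side if $K$ is large. So can the late roots. Since $s_0^{d/2+4}\le Cs^2$, the lemma follows from (6). ∎

### 2.5. Touched bursts

**Proposition 8 (Main estimate).** *For every bounded interval $I$,*
$$\mathbb E\mathsf H(I)\le\frac16\int_{I^+}\frac{\mathbb EU_r}{(1+\operatorname{dist}(r,I))^2}\,dr+Cu^{-a}\,\mathbb E\mathsf R(I^+)+C|A|1_{\{\inf I\le u\}}+\text{negl.}$$
*The same holds for conditional expectations given $\mathcal F_{\inf I^+}$.*

*Proof.* We only ever condition at times in $I^+$, so both versions have the same proof.

We have $\mathsf H(I)\le\sum_t\sum_bW^b_t\chi^b_t$. Here $t\le u$ runs over powers of two, $W^b_t$ is the variable $W_t$ of the burst $b$, and $\chi^b_t$ is the indicator that $b$ is touched by age $t$. Late and initial roots give the second and third terms of the bound. For the other roots, fix $t$ and put
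$$s=t^{3/4},\qquad R=t^{0.51}.$$
By Lemma 5(b), the roots with $f\le s$ contribute at most $\varepsilon_\alpha t^{-a}$ times (7). It remains to treat $f>s$.

*Step 1: the loss from two separate particles.* Condition on $\mathcal F_{t_0}$, fix separate particles $x,z$, and measure time from $t_0$. By (F2), the rest of the system may be replaced by an independent process $Y$ until the first touch. Let $\bar Y$ be the set of sites visited by $Y$ up to time $2t$.

We assume that $|x-z|\le u^2$, and we keep in $\bar Y$ only the sites within distance $u^2$ of $\{x,z\}$. By (8) and (F4), the omitted terms are negligible. Put
$$\omega(y)=\big(1+\operatorname{dist}(y,\{x,z\})/R\big)^{-3d},\qquad n_Y=\sum_{y\in\bar Y}\omega(y).$$

Let $\Lambda$ be the expectation of $W_t\chi_t$ on the event that the flights of $x$ and $z$ end in a common root during $[s/2,s]$. The roots with $f>s$ contribute at most $\frac2s\int dt_0\,\mathbb E\sum_{x,z}\Lambda$.

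If the root is at $v$ and $\chi_t=1$, then $v+w$ touches $y$ for some $w\in\bar\zeta_t$ and $y\in\bar Y$. Given the orientation of the root, the centered burst is independent of $v$ and $Y$. Moreover,
$$e^{-c|x+w-y|/\sqrt s}\le C(1+|w|/R)^{3d}\,\omega(y).$$
The two bounds in (8), together with Lemma 5(b), therefore give
$$\Lambda\le C\varepsilon_\alpha t^{-a}s\,e^{-c|x-z|/\sqrt s}\;\mathbb E\big[\min(s^{-d/2},s^{-d}n_Y)\big].\tag{10}$$

*Step 2: what the same particles do if they miss each other.* Let $X,Z$ be independent walks from $x,z$. Let $G$ be the event that they never become adjacent, move at most $K\sqrt s$ by time $s$, and move at most $K\sqrt t$ by time $2t$. By transience, $\mathbb P[G]\ge3c_0$ for suitable constants $K$ and $c_0>0$.

List the sites of $\bar Y$ in the order of their first visit. Let $\bar Y^*$ be the shortest initial segment of weight at least $n^*=c_1s^{d/2}/t$, or all of $\bar Y$ if there is none. Its weight is at least $\min(n_Y,n^*)$. Without its last site, its weight is less than $n^*$.

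By (F1), the probability that $X$ or $Z$ touches one of these earlier sites during $[s,2t]$ is at most $Cts^{-d/2}n^*$. This is at most $c_0$ if $c_1$ is small. So, given $Y$, at least one of the following events has probability at least $c_0$:

(i) $G$ occurs, and one of the walks touches $Y$ by time $s$.

(ii) $G$ occurs, and there is no touch before the first visit to the last site of $\bar Y^*$.

Up to the first touch, $X$ and $Z$ are particles of $\eta$ that lie in no common live burst. In case (i), the touch produces an unrelated set of diameter at most $|x-z|+C\sqrt s$. In case (ii), the first visit to each $y\in\bar Y^*$ produces the unrelated set $\{X,Z,y\}$. Its diameter is at most $|x-z|+\operatorname{dist}(y,\{x,z\})+C\sqrt t$.

Each such set is left alone by the Poisson events for one time unit with probability at least $c$. Isolated particles can be traced back uniquely, so the set and $t_0$ then determine $\{x,z\}$ up to three choices. Integration over $t_0$ thus counts each set with multiplicity at most $Ct$.

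*Step 3: comparison.* For those $Y$ for which (i) has probability at least $c_0$, bound the minimum in (10) by $s^{-d/2}$. For the others, bound it by $Cts^{-d}\min(n_Y,n^*)$. By Step 2, the roots with $f>s$ contribute at most
$$C\varepsilon_\alpha t^{1-a}\Big(s^{-d/2}\,\mathbb E\mathsf Q_{\sqrt s}(I'')+ts^{-d}\,\mathbb E\mathsf Q_R(I'')\Big)+\text{negl.},$$
where $I''$ is $I$ enlarged by $3t$.

Now apply (6) to this bound and to (7). The resulting coefficients are
$$t^{-a}s^{d/2+4},\qquad t^{1-a}s^{d/2+3},\qquad t^{2-a}s^{-d}R^{2d+6}.$$
Their exponents are $-0.115d+O(1)$, $-0.115d+O(1)$ and $-0.22d+O(1)$. Replacing the kernel in (6) by $(1+\operatorname{dist}(r,I))^{-2}$ costs a factor $Ct^3$. For large $d$, the sum over $t$ is at most $C\varepsilon_\alpha$. For small $\alpha$, this is at most $1/6$. ∎

## 3. Proof of the phase transition

### 3.1. Large clusters

**Lemma 9 (Expected mass).** *For admissible $u$ and $r\ge0$,*
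$$\mathbb E|\eta_r|+\frac\mu2\mathbb E\mathsf U([0,r])\le C|A|+C\alpha\sup_{r'\le r+2L}\mathbb E|\eta_{r'}|+(\gamma_u+Cu^{-a})\,\mathbb E\mathsf R([0,r])+\text{negl.}$$
*If moreover $\gamma_u\le u^{-a'}$, then $\mathbb E|\eta_r|\le C|A|$ for $r\le10L$.*

*Proof.* Integrate (4) up to time $r$. By (2), a root at time $\tau$ contributes on average at most $\gamma_u+C\alpha(1+r-\tau)^{-a}$ to the sum over bursts. By (5), the second summands add up to at most $C\alpha$ times the supremum above.

Apply Proposition 8 with $I=[0,r]$. The part of its right-hand side beyond time $r$, multiplied by $\mu$, is also at most $C\alpha$ times the supremum. This proves the first claim.

By (F4), $M=\sup_re^{-r/L}\mathbb E|\eta_r|$ is finite. The first claim and (5) give $M\le C|A|+C(\alpha+Lu^{-a'})M$. Hence $M\le C|A|$. ∎

We next strengthen this to a bound that holds with high probability over a long time.

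**Proposition 10 (Large clusters do not grow).** *There is a constant $C_*$ with the following property. Let $K\ge1$ and $N\ge N_1(d,K)$, and let $u$ be the largest power of two not exceeding $N^{1/(20d)}$. Assume that $u$ is admissible and $\gamma_u\le u^{-a'}$.*

*If $|A|\le N$, then with probability at least $1-N^{-1/100}$, the process has at most $C_*N$ particles and at most $N^2$ births up to time $N^K$.*

*Proof.* Put $M=C_*N$. Let $\varrho$ be the minimum of $N^K$ and the first time that $|\eta|>M$. All negligible terms below add up to $o(1)$ as $N\to\infty$.

Set $I_j=[jL,(j+1)L)$ and $\mathcal G_j=\mathcal F_{((j-1)L)\vee0}$, and define
$$Z_j=\sum_{b\text{ rooted in }I_j}\int D(\zeta^b_r)\,dr+\mu\mathsf H(I_j)-\frac\mu6\mathsf U(I_j^+),$$
where each integral runs over the life of the burst. By Proposition 8,
$$\mathbb E[Z_j\mid\mathcal G_j]\le Cu^{-a'}\,\mathbb E[\mathsf R(I_j^+)\mid\mathcal G_j]+CN1_{\{j=0\}}+\text{negl.}\tag{11}$$

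*Step 1: there are few collisions.* Let $J$ be the number of $j\ge0$ with $(j-1)L<\varrho$. Then $\{j<J\}\in\mathcal G_j$ and $\varrho+L\le JL\le\varrho+2L$. Integrate (4) up to time $JL$ and use (11).

The terms that extend beyond time $JL$ have mean at most $CLM$, and so has the number of roots in $[\varrho,\varrho+3L]$. This follows from (5) and the second part of Lemma 9, applied at time $\varrho$. We obtain
$$\frac\mu2\,\mathbb E\mathsf U([0,\varrho+L])\le CLM+Cu^{-a'}\,\mathbb E\mathsf R([0,\varrho]).$$

By (F1) and (F2), a given flight ends before $\varrho$ at an age greater than $s$ with probability at most $CMs^{1-d/2}$. Take $s=C'M^{2/(d-2)}$ with $C'$ large. Then the bound on the number of flights and (5) allow us to absorb $\mathsf R^{>s}$ in Lemma 7, which gives
$$\mathbb E\mathsf R([0,\varrho])\le CM+Cs^2\,\mathbb E\mathsf U([0,\varrho+L]).$$
Since $1/\mu\le Cu$ and $u^{1-a'}s^2\to0$, the last two displays and (5) yield
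$$\mathbb E\mathsf R([0,\varrho])+\mathbb E\mathsf P([0,\varrho])\le Cs^2u^6M\le N^{1+5/d}.\tag{12}$$

*Step 2: intermediate times.* For an integer $r\in I_k$, put $I(r)=[((k-1)L)\vee0,r]$. Define
$$Z'_r=\sum_{b\text{ rooted in }I(r)}\int_0^rD(\zeta^b_{r'})1_{\{b\text{ live}\}}\,dr'+\mu\mathsf H(I(r))-\frac\mu2\mathsf U\big([((k-2)L)\vee0,r]\big).$$
By (4),
$$\int_0^rD(\eta_{r'})\,dr'\le\sum_{j\le k-2}Z_j+Z'_r.\tag{13}$$
On the event $(k-2)L<\varrho$, the argument of Lemma 9 gives $\mathbb E[Z'_r\mid\mathcal G_{k-1}]\le CN+C\alpha M$.

*Step 3: fluctuations.* Roots and bursts are built locally from the Poisson events. Let $X$ be one of the variables $Z_j,Z'_r$, conditioned as above at a time before $\varrho$. Write $X=\sum_xX_x$ by assigning each root and triple to one of its sites.

By (F4), outside an event of probability $e^{-u}$, the following statements hold simultaneously:

- All bursts involved have diameter at most $u^2$, and $|X_x|\le L^d$ for all $x$.
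- Only sites within distance $CL$ of the particles present at the conditioning time contribute.
- Each $X_x$ agrees with a function of the past and of the later Poisson events within distance $CL$ of $x$.

The exceptional event contributes less than any power of $N$, because the moments of $X$ are polynomial in $N$. Up to such an error, the expected conditional variance of $X$ is therefore at most $CL^{2d}\,\mathbb E\sum_x|X_x|$.

By Lemma 5 and (5), $\mathbb E\sum_x|X_x|$ is at most $C$ times the expected value of $\mathsf P$ in a time window of length $O(L)$. Each window is used by $O(L)$ of our variables. By (12), all the expected conditional variances add up to at most $CL^{2d+1}N^{1+5/d}\le N^{1.6}$.

The centered $Z_j$ are martingale differences along each residue class of $j$ modulo 3. Apply Kolmogorov's inequality to them and Chebyshev's inequality to the $Z'_r$. With probability $1-CN^{-0.4}$, all centered partial sums and all centered $Z'_r$ are at most $N$.

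By (12), the same is true of the martingale in (1). Also by (12), there are at most $N^2$ births before $\varrho$, except with probability $N^{-1/2}$. Finally, by Markov's inequality, the first terms in (11) add up to at most $N$, except with probability $CN^{-0.02+5/d}$.

When all this holds, (13) shows that $|\eta_r|\le CN+C\alpha M$ for all $r\le\varrho$. Here we also used that the drift over a fraction of a time unit is at most $C\alpha M$. The constant $C$ does not depend on $C_*$. For large $C_*$ and small $\alpha$ the bound is less than $M$, so $\varrho=N^K$. ∎

### 3.2. Extinction

Let $u^*=u^*(\lambda)$ be the smallest power of two $u\ge1/\alpha$ with $\gamma_u>u^{-a'}$. We put $u^*=\infty$ if there is none.

**Lemma 11 (Induction on scales).** *Every power of two $u$ with $1/\alpha\le u\le u^*$ is admissible.*

*Proof.* By (F3), the $k$th birth is followed by another with probability at most $C\alpha(k+2)^2$. For small $\alpha$, it follows that $\mathbb P[B_\infty>k_0]\le\alpha^{k_0}$. This proves (T$_t$) for $t\le\alpha^{-10^5d}$.

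Now let $\alpha^{-10^5d}<t\le4u^*$, and assume (T$_{t'}$) for $t'\le t/2$. Put $n=6\cdot10^5d$ and $N_i=(2C_*)^it^{1/600}$ for $i\le n$. For small $\alpha$, the values of $u$ that Proposition 10 assigns to these $N_i$ lie in $[1/\alpha,t/8]$. They are therefore admissible and smaller than $u^*$.

Apply Proposition 10 with $K=600$ and $N=N_0$. Each time one of its two bounds is violated, restart with the next $N_i$. The probability of $n$ violations is at most $t^{-n/60000}=t^{-10d}$. If there are fewer, then $B_t\le\sum_{i\le n}(N_i^2+1)\le t^{1/200}$. ∎

The function $\gamma_u(\lambda)$ is continuous and nondecreasing in $\lambda$. At $\lambda=1$ it is nonpositive, by (1). At $\lambda=2$, formula (1) and Lemma 5(b) give $\gamma_u\ge c\alpha>u^{-a'}$ for the smallest admissible $u$. Hence
$$\{\lambda\in[1,2]:u^*(\lambda)=\infty\}=[1,\lambda_{\rm c}]\qquad\text{for some }\lambda_{\rm c}<2.$$
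We take this as the definition of $\lambda_{\rm c}$.

**Lemma 12 (Total number of births).** *Let $1\le\lambda\le\lambda_{\rm c}$, $K\ge1$, $N\ge N_2(d,K)$ and $|A|\le N$. Then $\eta^A$ has more than $N^3$ births with probability at most $N^{-K}$.*

*Proof.* Restart Proposition 10 a bounded number of times, as in the previous proof. This shows that there are at most $N^3$ births up to time $N^{K+20}$, except with probability $N^{-K}/2$.

In that case, a later birth requires two paths to be adjacent after a birth-free period of length at least $N^{K+17}/2$. By (F3), this has probability less than $N^{-K}/2$. ∎

Thus for $1\le\lambda\le\lambda_{\rm c}$, the variable $B_\infty$ has all moments, and by (F3) the process dies out. By (2), $\gamma_u$ converges to $\gamma_\infty=m(\lambda)-2\le0$, with $|\gamma_u-\gamma_\infty|\le Cu^{-a}$.

For $\lambda_{\rm c}<\lambda\le2$, we apply (3) at $u^*=u^*(\lambda)$ and find
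$$(u^*)^{-a'}<\gamma_{u^*}(\lambda)\le\gamma_\infty(\lambda_{\rm c})+C(u^*)^{-a}+C(\lambda-\lambda_{\rm c}).$$
Since $u^*\ge1/\alpha$ is large, the middle term on the right is at most half of the left-hand side. It follows that
$$\gamma_\infty(\lambda_{\rm c})=0\qquad\text{and}\qquad(u^*)^{-a'}\le C(\lambda-\lambda_{\rm c}).\tag{14}$$
As $\gamma_\infty(1)<0$ by (1), we get $\lambda_{\rm c}>1$.

Finally, couple the processes with rates $\lambda<\lambda_{\rm c}$ and $\lambda_{\rm c}$. With probability at least $c\alpha(\lambda_{\rm c}-\lambda)$, the first event is a birth in the larger process only, after which the three particles separate forever. Hence
$$\gamma_\infty(\lambda)\le-c\alpha(\lambda_{\rm c}-\lambda)\qquad(1\le\lambda\le\lambda_{\rm c}).\tag{15}$$

### 3.3. Survival

The next result needs neither high dimension nor stirring.

**Proposition 13 (Survival criterion).** *Let $d\ge3$, $0<\alpha\le1$ and $\lambda\ge0$. Suppose that for some $u$,*
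$$\mathbb E\big[|\zeta_u|;\ P(\zeta_r)=0\text{ for all }r\ge u\big]>2.$$
*Then $\theta(\lambda)>0$, and $\limsup_t|\zeta_t|=\infty$ with positive probability.*

*Proof.* Call a copy of $\zeta$ *successful* if it has no pair from time $u$ on and stays within distance $M$ of its starting point before then. Fix $M$ so that $\mathbb E[|\zeta_u|;\text{success}]=2+g$ with $g>0$. In this proof, constants may depend on $u,M,g,\alpha$ and $\lambda$.

*Step 1: a spreading profile.* Let $S_r$ be the semigroup on $\mathbb R^d$ with generator $\Delta/(2d)$, and let $\|\cdot\|$ be the Euclidean norm. With small constants $\delta,c_1$ to be fixed in Step 3, put
$$\phi(x)=\delta\big(1-\|x\|^2/K^2\big)_+^4,\qquad\mathcal I=\int_0^1S_{1-r}\big[(S_r\phi)^2\big]\,dr,\qquad\Phi=S_1\phi+c_1\mathcal I.$$
We claim that for large $K$, one has $\Phi>\phi$ on the closed support of $\phi$.

Indeed, $\Delta\phi\ge-CK^{-2}$ everywhere, and $\Delta\phi\ge0$ for $\|x\|\ge\kappa K$ with some $\kappa<1$. Fix $\kappa<\kappa'<1$. For $\|x\|\le\kappa'K$, the term $\mathcal I$ is bounded below uniformly in $K$. For $\kappa'K\le\|x\|\le K$, we have $S_1\phi-\phi\ge-Ce^{-cK}$ and $\mathcal I\ge cK^{-8}$. This proves the claim.

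By compactness, there is $h>0$ such that $\Phi$ strictly exceeds each of $\phi(\cdot\pm he_1)$ on its closed support.

*Step 2: a smaller process.* A *seed* is a set with the following two properties:

- Its points are at least $\chi\ell^{2/d}$ apart.
- It has exactly $\lfloor\ell^{d-2}\int_Q\phi\rfloor$ points in $\ell Q$, for every cube $Q$ of a grid with mesh $\xi$.

Start independent walks from the points of a seed. Whenever two of them first become adjacent, attach an independent copy of $\zeta$ to that pair, and erase the copy as soon as it fails to be successful. We call the walks and copies *trajectories*.

At time $\ell^2$, we *count* every walk that has touched no other trajectory. We also count the particles of a successful copy, provided that neither the copy nor its two parents before their meeting touched any further trajectory.

The counted particles can be realized as a subset of $\eta_{\ell^2}$. To do so, delete copies when they fail, and delete both parties at every touch other than the first meeting of two walks. By (F2), this smaller process can be generated from independent trajectories, and counted particles are never deleted.

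We further refuse to count a particle in each of these cases:

- Its trajectory or one of its parents leaves $[-K'\ell,K'\ell]^d$.
- It stems from a meeting outside $[r_0\ell^2,(1-r_0)\ell^2]$.
- It ends within distance $\chi\ell^{2/d}$ of another particle.

We choose the parameters in the following order: $K'$ large, then $\chi$, $r_0$ and $\xi$ small, and finally $\ell$ large.

*Step 3: the mean.* By the local central limit theorem, the expected number of walks at $v$ at time $r\ell^2$ is $\ell^{-2}(S_r\phi(v/\ell)+o(1))$, uniformly for $r_0\le r\le1$. By the spacing of the seed, a walk is touched before time $r_0\ell^2$ with probability at most $C\chi^{-d}r_0+o(1)$.

Fix a cube $Q$ of side $\xi$. In the following, numbers are in units of $\ell^{d-2}$. We omit errors that our choice of parameters makes arbitrarily small compared with the volume of $Q$. These include the effect of the three extra restrictions and of early touches.

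The expected number of walks ending in $\ell Q$ is $\int_QS_1\phi$. Let $\mathcal C$ be the expected number of meetings, each weighted by the probability that a walk from the meeting point ends in $\ell Q$. By transience, $\mathcal C\ge c\int_Q\mathcal I$, with $c$ independent of $\phi$. Meetings remove at most $2\mathcal C$ walks from the count. Successful copies supply $(2+g)\mathcal C$ particles.

At time $r\ell^2$, the particles of the copies have density at most
$$C\ell^{-2}\int_0^rS_{r-r'}\big[(S_{r'}\phi)^2\big]\,dr'\le C\delta\ell^{-2}S_r\phi.$$
So touches by copies remove at most $C\delta\int_Q\mathcal I$ walks. All trajectories together have density at most $C\delta\ell^{-2}$. So touches of a copy or its parents cost at most $C\delta\,\mathcal C$.

The expected count in $\ell Q$ is therefore at least
$$\int_QS_1\phi+(g-C\delta)\,\mathcal C-C\delta\int_Q\mathcal I\ge\int_Q\Phi,$$
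provided that $\delta$ and $c_1$ are small. Their choice does not depend on $K$.

*Step 4: conclusion.* Resample one walk or copy. The count changes by at most a constant times the number of trajectories that touch, or end near, its old or new version or a copy attached to it. By the density bounds above, this number has bounded second moment. There are $O(\ell^{d-2})$ walks and, on average, $O(\ell^{d-2})$ meetings. The Efron–Stein inequality thus bounds the variance of each count by $O(\ell^{d-2})$.

By Step 1 and Chebyshev's inequality, the process restricted to $[-K'\ell,K'\ell]^d$ contains at time $\ell^2$ a seed translated by $\lfloor h\ell\rfloor e_1$ and a seed translated by $-\lfloor h\ell\rfloor e_1$. The probability of this tends to one as $\ell\to\infty$, uniformly in the initial seed.

The range of dependence of these events, measured in blocks, does not depend on $\ell$. By [Dur95, Theorem 4.3], the locations of seeds therefore dominate a finitely dependent oriented percolation with density arbitrarily close to one. Starting from $\mathbb Z^d$, this gives $\theta(\lambda)>0$. A pair produces a seed with positive probability, so it also gives the second claim. ∎

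*Proof of Theorem 1.* For $\lambda_{\rm c}<\lambda\le2$, apply Proposition 13 with $u=u^*$. By Lemmas 5(c) and 11, the expectation in its hypothesis is at least $2+u^{-a'}-Cu^{-a}>2$. With monotonicity in $\lambda$, this proves (b) and the last claim in (c).

The rest of (c) follows from (14), (15) and monotonicity. Extinction for $\lambda\le\lambda_{\rm c}$ follows from Lemma 12 and monotonicity. Triviality of $\bar\nu$ is a consequence of Theorem 2(b), which we prove next. ∎

## 4. Decay of the density

From now on, constants may also depend on $\alpha$.

### 4.1. The time to reach a given density

**Proposition 14 (Duration of a density level).** *There exist $\rho_0,c_2>0$ with the following property. Let $\rho\le\rho_0$ and $1\le\lambda\le\lambda_{\rm c}+c_2\rho$, and suppose that $\theta_{t_1+t}\ge\rho$. Then $t\le C\theta_{t_1}\rho^{-3}$. If moreover $\lambda\le\lambda_{\rm c}-\rho$, then $t\le C\theta_{t_1}\rho^{-2}(\lambda_{\rm c}-\lambda)^{-1}$.*

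*Proof.* Let $\epsilon$ be a small constant, and let $u$ be the smallest power of two with $u^{-a'}\le\epsilon\rho$. We choose $c_2$ and $\rho_0$ after $\epsilon$. By (14), we have $u<u^*$. Hence $u$ is admissible and $\gamma_u+Cu^{-a}\le2\epsilon\rho$. Also $L^2\le1/\rho$.

Construct roots and bursts for the process $\eta^{\mathbb Z^d}$, starting afresh at time $t_1$. Let $\mathsf r,\mathsf p,\mathsf u$ be the expected values per site of $\mathsf R,\mathsf P,\mathsf U$ over the next $t$ time units. Our estimates for finite systems hold for these quantities. To see this, restrict the state at time $t_1$ to a large box, divide by its volume, and use (F4).

Put $\mathsf m=\int_0^t\theta_{t_1+r}\,dr\ge\rho t$. We may assume that $\mathsf m\ge\theta_{t_1}/\rho$, since otherwise both claims hold. Lemma 9 gives
$$c\,\mathsf u\le C\theta_{t_1}+(\gamma_u+Cu^{-a})\,\mathsf r+\rho^4\mathsf m.\tag{16}$$

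Call a particle *old* if it has been isolated during the last $u$ time units, all of them after $t_1$. Old particles lie in no live burst.

Divide the lattice into cubes of side $\lceil u^{1/d}\rceil$. An old particle is *crowded* if its cube contains at least three old particles. By Lemma 4, the time-integrated density of crowded particles is at most $Cu^3\mathsf u$. Here and below, time integrals stop $L$ before the end.

The remaining old particles are called *good*. For them, the function in Lemma 4 satisfies $g(r)\le C((1+r)^{-d/2}+u^{-1})$. Hence $\Gamma\le C$ at scales of order $R=\lceil\sqrt u\rceil$.

Let $n_r$ be the number of good particles in a given cube of side $R$. Lemmas 4 and 6 yield
$$\int\mathbb E[n_r(n_r-1)]\,dr\le CR^{2d}\mathsf p,\qquad\int\mathbb E[n_r(n_r-1)(n_r-2)]\,dr\le CR^{3d}\mathsf u.\tag{17}$$
Note that $\bar n=\rho R^d\ge\rho^{-1/4}$ is large.

*An upper bound on $\mathsf r$.* Apply Lemma 7 with $s=2u$. Bound $\mathsf R^{>2u}$ by (9) with $s=u$, in which both particles are now old. The crowded ones contribute at most $Cu^3\mathsf u$, and the good ones at most $CR^{-2d}\int\mathbb E[n_r^2]\,dr$. Using
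$$n^2\le\bar nn+Cn(n-1)(n-2)/\bar n$$
together with (5) and (17), we obtain
$$\mathsf p\le C\mathsf r\le C\big(\rho\,\mathsf m+\mathsf u/\rho+L\theta_{t_1}\big).\tag{18}$$

*Lower bounds.* Suppose that $\mathsf p\le u^{-4}\mathsf m$. By the bound on the number of flights, the particles that are not old have time-integrated density at most $2\mathsf p+u(\theta_{t_1}+C\mathsf p)$. The crowded ones have time-integrated density at most $Cu^3\mathsf p$. Both are small compared with $\mathsf m$, so $\int\mathbb E[n_r]\,dr\ge R^d\mathsf m/2$.

Jensen's inequality and (17) now show that
$$\text{either}\quad\mathsf p>u^{-4}\mathsf m,\qquad\text{or}\quad\mathsf p\ge c\rho\,\mathsf m\ \text{ and }\ \mathsf u\ge c\rho^2\mathsf m.\tag{19}$$

For small $\epsilon$, (16) and (18) give $\mathsf u\le C\epsilon\rho^2\mathsf m+C\theta_{t_1}$. Suppose that $\theta_{t_1}\le\epsilon\rho^2\mathsf m$. Then $\mathsf u\le C\epsilon\rho^2\mathsf m$, and by (18), $\mathsf p\le C\rho\,\mathsf m$. This contradicts (19). Hence $\rho t\le\mathsf m\le\theta_{t_1}/(\epsilon\rho^2)$, which is the first claim.

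If $\lambda\le\lambda_{\rm c}-\rho$, then (15) gives $\gamma_u+Cu^{-a}\le-c(\lambda_{\rm c}-\lambda)$. In both cases of (19), we have $\mathsf r\ge c\mathsf p\ge c\rho\,\mathsf m$. So (16) yields $(\lambda_{\rm c}-\lambda)\rho\,\mathsf m\le C\theta_{t_1}$, which is the second claim. ∎

### 4.2. Algebraic decay

*Proof of Theorem 2.* By monotonicity, it suffices to prove the upper bounds for $1\le\lambda\le\lambda_{\rm c}$ and the lower bounds for $\lambda=0$.

By Proposition 14, the density drops below $\rho_0$ in bounded time. After that, it falls from $2\rho$ to below $\rho$ within time $C\rho^{-2}$. It also does so within time $C\rho^{-1}(\lambda_{\rm c}-\lambda)^{-1}$; for $\rho>\lambda_{\rm c}-\lambda$, this follows from the previous bound. Summing over dyadic $\rho$ gives both upper bounds on $\theta_t$.

Now let $\lambda=\lambda_{\rm c}$. If a pair is present after time $t$, then for some $k\ge0$, two of the at most $k+2$ paths present after the $k$th birth are adjacent at least $ct/(k+1)^2$ later. By (F3) and Lemma 12,
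$$\psi_t\le Ct^{1-d/2}\sum_{k\ge0}(k+2)^d\,\mathbb P[B_\infty\ge k]\le Ct^{1-d/2}.$$

Finally, let $\lambda=0$. The number of sites whose paths reach the origin at time $t$ evolves, backward in time, as a martingale. It starts at one and makes unit jumps at a rate at most $C$ times its size. Its second moment is at most $1+Ct$, so the Cauchy–Schwarz inequality gives $\theta_t\ge c/t$.

The two paths from a pair are distinct and within distance $\sqrt t$ at time $t$ with probability at least $c$. By Lemma 4, their expected time of adjacency after $t$ is then at least $ct^{1-d/2}$. By (F3), it is at most $C\psi_t$. ∎

*Proof of Theorem 3.* Put $\varepsilon=\lambda-\lambda_{\rm c}$, which we may assume to be small. Proposition 14 with $\rho=\varepsilon/c_2$ shows that $\theta(\lambda)\le\varepsilon/c_2$.

To bound $\psi$, mark each branching event as *extra* with probability $\varepsilon/\lambda$. Between extra births, the process evolves as the critical one. Fix $k$, and put
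$$N_0=\varepsilon^{-1/(2\cdot4^k)},\qquad N_{i+1}=N_i^4,$$
so that $N_k=\varepsilon^{-1/2}$.

Start from at most $N_i$ particles, where $i<k$. By Lemma 12 with $K$ large, more than $N_i^3$ births occur before the next extra birth with probability at most $\varepsilon^k$. An extra birth occurs among the first $N_i^3+1$ births with probability at most $C\varepsilon^{1/2}$. If it does, there are at most $N_{i+1}$ particles at that moment.

Survival requires infinitely many births. Therefore
$$\psi(\lambda)\le k\varepsilon^k+(C\varepsilon^{1/2})^k.$$
Since $k$ is arbitrary, the theorem follows. ∎
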